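# $E_n$-Monoidal Stable Categories, Browder Brackets, and Algebraic $K$-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every spectrum is the algebraic $K$-theory of a stable $\infty$-category. We show that the multiplicative version of this theorem is false for each $n$ with $3\le n<\infty$. There is a connective rational $E_n$-ring spectrum that is not even a retract of the $K$-theory of an $E_n$-monoidal stable $\infty$-category. For $n\ge4$ there is also an example with five generators and one relation. These results come from three structure theorems. First, away from the characteristic, the $K$-theory of an $E_3$-monoidal stable $\infty$-category is automatically $E_\infty$. Second, when $2$ is invertible, an Adams operation rescales the Browder bracket. Third, brackets in $K$-theory obey a universal divisibility law involving $\alpha_1$.

## Introduction

An $E_n$-ring spectrum is a homotopical ring whose multiplication is commutative up to $n-1$ levels of coherence. Algebraic $K$-theory produces such rings from categories with multiplicative structure. The *realization problem* asks which rings are produced this way.

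### The Realization Problem

Without multiplication there is no constraint. Every connective spectrum is the $K$-theory of a permutative category [Tho95]. Every spectrum is the nonconnective $K$-theory of a stable $\infty$-category [RSW24], and every localizing motive is the motive of one [RSW25].

Johnson and Yau construct $E_n$-ring spectra from permutative categories with $n$ interacting products. They ask whether the connective $E_n$-ring spectra all arise from these [JY21, Questions III.A.4.2 and III.A.5.7]. For stable $\infty$-categories, the problem of realizing rings is raised in [RSW24]. Ramzi realizes $R^{BS^1}$ for each $E_\infty$-ring $R$, and asks which $E_\infty$-rings come from rigid categories [Ram26, Corollary 2.19 and Question 2.20].

This paper shows that realization by stable $\infty$-categories fails for every finite $n\geq 3$.

**Main Theorem.** *Suppose $3\le n<\infty$.*

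1. *There is a connective rational $E_n$-ring that is not a retract, as an $E_n$-ring, of the connective or nonconnective $K$-theory of any $E_n$-monoidal stable category (Theorem 4.5).*
2. *There is an $E_n$-algebra in localizing motives that is not the motive of any $E_n$-monoidal stable category (Corollary 4.6).*
3. *Suppose $n\ge4$ and $p$ is a prime with $2p>n+2$. Consider the $E_n$-ring with generators $x,y,x',y'$ of degree $0$, a generator $z$ of degree $2p-2-n$, and the relation $[x,y]z=\alpha_1$. No $E_n$-map from it to the $K$-theory of an $E_n$-monoidal stable category is split injective on homotopy groups (Theorem 6.3).*

No linearity, rigidity, or finiteness is assumed of the categories. In particular, the theorem applies to the $K$-theory of every $E_{n+1}$-ring.

The proof uses the following properties of $K(\mathsf C)$. Here $\mathfrak s$ is an ideal that contains all brackets of classes in $K_0(\mathsf C)$ when $n\geq4$.

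| hypothesis on $\mathsf C$ | conclusion | Theorem |
|---|---|---|
| $E_3$, $p$ invertible | $K(\mathsf C)^\wedge_p$ is $E_\infty$ | 2.5 |
| $E_3$, $p$-power torsion | $K(\mathsf C)[1/p]$ is $E_\infty$ | 2.5 |
| $E_n$ with $n\ge3$, $2$ invertible | $[\psi x,\psi y]=2\psi[x,y]$ | 3.2 |
| $E_4$, $p$ odd | $\alpha_1\in\mathfrak s$ implies $\alpha_1\mathfrak s\subseteq pK_*(\mathsf C)$ | 5.7 |

We do not treat $n\in\{1,2,\infty\}$. We also do not decide the permutative form of the problem in [JY21]; Note 7.1 explains the difference.

### Organization

Section 1 contains background. Sections 2 and 3 prove the first two structure theorems, and Section 4 applies them to the rational example. Section 5 proves the divisibility law, and Section 6 applies it to the finitely presented example. Section 7 discusses earlier work. Appendix A lists open questions.

**Reading Guide.** Sections 2–4 and Sections 5–6 are independent of each other. Either group may be read directly after Section 1.

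## 1. Preliminaries on Brackets and Polynomial Functors

We use the language of [Lur17]. A *stable category* means a small, idempotent complete, stable $\infty$-category. These form a presentably symmetric monoidal $\infty$-category $\mathsf{Cat}^{\mathsf{perf}}$, with unit the category $\mathsf{Sp}^\omega$ of finite spectra.

We write $\mathsf C^\simeq$ for the space of objects of $\mathsf C$, $K(\mathsf C)$ for its connective $K$-theory spectrum, $\mathcal K(\mathsf C)=\Omega^\infty K(\mathsf C)$, and $\mathbb K(\mathsf C)$ for nonconnective $K$-theory. The transformations
$$\Sigma^\infty_+\mathsf C^\simeq\longrightarrow K(\mathsf C)\longrightarrow\mathbb K(\mathsf C)$$
are lax symmetric monoidal [BGT14, Bar15], and the second is a connective cover. Each element of $K_0(\mathsf C)$ is the class of an object, since suspension acts as $-1$.

**Definition 1.1.** An *$E_n$-monoidal stable category* is an $E_n$-algebra in $\mathsf{Cat}^{\mathsf{perf}}$. An *$E_n$-ring* is an $E_n$-algebra in spectra. ◇

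**Definition 1.2.** The fiber of the collapse map $\Sigma^\infty_+S^k\to\mathbb S$ is a $k$-sphere. So an unbased map $v:S^k\to X$ has a *reduced class* $\bar v\in\pi_k\Sigma^\infty_+X$.

For an $E_n$-ring $R$, the reduced class of $S^{n-1}\simeq E_n(2)$ defines the *Browder bracket*
$$[-,-]:\pi_aR\otimes\pi_bR\longrightarrow\pi_{a+b+n-1}R.$$
With this bracket, $\pi_*R\otimes\mathbb Q$ is an algebra over the unital $n$-Poisson operad $H_*(E_n;\mathbb Q)$ [Coh76]. In particular, the rational bracket is a graded derivation in each variable. ◇

**Definition 1.3.** For $v:S^k\to\mathsf C^\simeq$ with $k\ge2$, write $\langle v\rangle\in K_k(\mathsf C)$ for the image of $\bar v$. Such a class is called *spherical*.

For an object $V$ and $j\ge1$, the assignment $h\mapsto1+h$ gives an isomorphism
$$\pi_j\operatorname{End}(V)\cong\pi_j\operatorname{Aut}(V)\cong\pi_{j+1}(\mathsf C^\simeq,V).$$
We write $\langle h\rangle\in K_{j+1}(\mathsf C)$ for the spherical class of $h\in\pi_j\operatorname{End}(V)$. It is additive in $h$, additive under direct sums, and invariant under conjugation. ◇

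**Example 1.4.** Suppose $\mathsf C$ is $E_n$-monoidal with $3\le n<\infty$, and $x,y\in K_0(\mathsf C)$ are the classes of objects $X,Y$. The products of $X$ and $Y$ form a map $v:E_n(2)\to\mathsf C^\simeq$. Since $\Sigma^\infty_+\mathsf C^\simeq\to K(\mathsf C)$ is an $E_n$-map, we have $[x,y]=\langle v\rangle$. So *the bracket of any two classes in $K_0$ is spherical of degree $n-1$*. We write $t_{X,Y}\in\pi_{n-2}\operatorname{End}(X\otimes Y)$ for the element corresponding to $v$. It is natural in $X$ and $Y$. ◇

A functor between stable categories is *polynomial* if it is $d$-excisive for some $d$. Examples are diagonals of multi-exact functors and their retracts.

**Theorem 1.5** ([BGMN21, Theorem 1.1]). *The functor $\mathcal K$ and the transformation $\mathsf C^\simeq\to\mathcal K(\mathsf C)$ extend to the $\infty$-category of stable categories and polynomial functors.*

We write $F_*$ for the map of spaces induced by a polynomial functor $F$.

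**Lemma 1.6.** *Suppose $F,G:\mathsf A\to\mathsf D$ are polynomial and $\mathsf D$ is monoidal. Then $(F\oplus G)_*\simeq F_*+G_*$ and $(F\otimes G)_*\simeq F_*\cdot G_*$.*

*Proof.* Since $\mathcal K$ preserves finite products, it suffices to identify the maps induced by $\oplus$ and $\otimes$. The exact functor $\oplus$ induces addition.

The polynomial functors $\mathsf A\times\mathsf B\to\mathsf A\otimes\mathsf B$ induce a transformation $\mathcal K(\mathsf A)\times\mathcal K(\mathsf B)\to\mathcal K(\mathsf A\otimes\mathsf B)$, natural in exact functors. By the universal property of $K$-theory [BGT13], transformations from $\mathcal K$ to a grouplike additive functor $H$ are classified by $H(\mathsf{Sp}^\omega)$. Applying this in each variable, our transformation is determined by its value on $(\mathbb S,\mathbb S)$. So it agrees with the usual product. □

## 2. Automatic Commutativity

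In this section we approximate $K$-theory by a functor that cannot distinguish $E_3$ from $E_\infty$.

**Motivation 2.1.** An ordinary category with an $E_3$-structure is symmetric monoidal. The $S_\bullet$-construction uses only spaces of finite diagrams. Such a space differs from its fundamental groupoid by homotopy groups of mapping spectra, and suitable coefficients do not see these groups. ◇

For a finite poset $I$, possibly empty, let $\mathsf T_I=\mathsf{Fun}(I^{\mathrm{op}},\mathsf{Sp})^\omega$. Then
$$\operatorname{Map}(\mathsf T_I,\mathsf C)\simeq\mathsf{Fun}(I,\mathsf C)^\simeq\qquad\text{and}\qquad\mathsf T_I\otimes\mathsf T_J\simeq\mathsf T_{I\times J}.$$
So these objects span an essentially small, full, symmetric monoidal subcategory $\mathcal T\subset\mathsf{Cat}^{\mathsf{perf}}$.

Give the category $\mathsf{PSh}(\mathcal T)$ of presheaves of spaces the Day convolution. The restricted Yoneda functor
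$$Y:\mathsf{Cat}^{\mathsf{perf}}\longrightarrow\mathsf{PSh}(\mathcal T)$$
has a symmetric monoidal left adjoint $L$, so it is lax symmetric monoidal. By operadic left Kan extension [Lur17, §§3.1.3 and 4.8.1], the restriction of $K$ to $\mathcal T$ extends to a lax symmetric monoidal functor
$$\widehat K:\mathsf{PSh}(\mathcal T)\longrightarrow\mathsf{Sp},\qquad\widehat K(F)=\int^{\mathsf T\in\mathcal T}\Sigma^\infty_+F(\mathsf T)\otimes K(\mathsf T).$$
It comes with a lax symmetric monoidal transformation $\widehat K\to KL$.

**Lemma 2.2.** *The composite $\widehat KY\to KLY\to K$ is an equivalence.*

*Proof.* The assertion is that $K$ is left Kan extended from $\mathcal T$. The functors $\mathsf{Cat}^{\mathsf{perf}}\to\mathsf{Sp}$ with this property are closed under colimits and shifts. They include $\Sigma^\infty_+\operatorname{Map}(\mathsf T_I,-)$ for each $I$. Taking the cofiber of the map from the case $I=\varnothing$, they also include the reduced functors $\Sigma^\infty\mathsf{Fun}(I,-)^\simeq$. Waldhausen's construction [Wal85, BGT13] gives
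$$K(\mathsf C)\simeq\operatorname*{colim}_r\ \Sigma^{-r}\Sigma^\infty\big|(S_\bullet^{(r)}\mathsf C)^\simeq\big|.$$
Each functor $S_{m_1}\cdots S_{m_r}$ is equivalent to $\mathsf{Fun}(I,-)$, with $I$ a product of finite chains. The lemma follows. □

Let $\mathcal Q\subset\mathsf{PSh}(\mathcal T)$ be the full subcategory of presheaves of $1$-types. An internal hom with target in $\mathcal Q$ lies in $\mathcal Q$. Therefore $\tau_{\le1}:\mathsf{PSh}(\mathcal T)\to\mathcal Q$ is a symmetric monoidal localization.

**Definition 2.3.** Define $K^\flat(\mathsf C)=\widehat K(\tau_{\le1}Y\mathsf C)$. By Lemma 2.2, there is a lax symmetric monoidal transformation $K\to K^\flat$. The functor $K^\flat$ factors through $\mathcal Q$, whose mapping spaces are $1$-types. ◇

**Proposition 2.4.** *Let $M$ be the Moore spectrum of $\mathbb Z/p$ or of a subring of $\mathbb Q$. If all mapping spectra of $\mathsf C$ are $M$-acyclic, then $K(\mathsf C)\to K^\flat(\mathsf C)$ is an $M$-equivalence.*

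*Proof.* The endomorphism spectrum of a diagram $F:I\to\mathsf C$ is a finite limit of mapping spectra of $\mathsf C$, so it is $M$-acyclic. In the first case its homotopy groups are uniquely $p$-divisible. In the second case they are torsion groups supported at the inverted primes.

For $i\ge2$ we have $\pi_i(\mathsf{Fun}(I,\mathsf C)^\simeq,F)\cong\pi_{i-1}\operatorname{End}(F)$. So each fiber of $Y\mathsf C(\mathsf T_I)\to\tau_{\le1}Y\mathsf C(\mathsf T_I)$ is simply connected, with homotopy groups of the kind just described. Its reduced $M$-homology therefore vanishes. Hence $Y\mathsf C\to\tau_{\le1}Y\mathsf C$ is objectwise an $M$-homology equivalence. The coend formula for $\widehat K$ finishes the proof. □

**Theorem 2.5.** *Suppose $\mathsf C$ is an $E_n$-monoidal stable category with $n\ge3$, and $p$ is a prime. In each case below, the $E_n$-structure on the given spectrum extends to an $E_\infty$-structure, naturally in $E_n$-monoidal exact functors.*

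1. *$K^\flat(\mathsf C)$, with no further assumption.*
2. *$K(\mathsf C)^\wedge_p$, if $p$ acts invertibly on each object.*
3. *$K(\mathsf C)[1/p]$, if $p$ acts nilpotently on each object.*
4. *$L_{K(1)}K(\mathsf C)$, if the mapping spectra of $\mathsf C$ are $K(1)$-acyclic, for example if $\mathsf C$ is a dg category.*

*Proof.* In a symmetric monoidal $\infty$-category whose mapping spaces are $1$-types, the forgetful functor from $E_\infty$-algebras to $E_n$-algebras is an equivalence for $n\ge3$ [Lur17, Corollary 5.1.1.7]. So $\tau_{\le1}Y\mathsf C$ is naturally an $E_\infty$-algebra in $\mathcal Q$. Applying $\widehat K$ proves (1). Assertions (2) and (3) follow by Proposition 2.4.

For a $K(1)$-acyclic ring spectrum $A$, the map $K(A)\to K(A[1/p])$ is a $K(1)$-equivalence [BCM20, LMMT24]. In case (4), $\mathsf C$ is a filtered union of categories of perfect modules over such rings. So we may replace $\mathsf C$ by $\mathsf C\otimes\mathsf{Perf}(\mathbb S[1/p])$ and apply (2). □

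**Example 2.6** (Fibonacci Anyons). Assertion (2) fails for $n=2$. Consider the braided category of Fibonacci anyons [JY21, Chapter II.3] over a number field $k$ that contains its structure constants. Let $\mathsf C$ be its bounded derived category, so $K_1(\mathsf C)=k^\times\oplus k^\times$.

The bracket $[\tau,\tau]$ is the class of the double braiding on $\tau\otimes\tau\cong\mathbb 1\oplus\tau$. Its first component is a primitive fifth root of unity, which is nonzero in $k^\times/5^m$ for large $m$. The degree one bracket of an $E_3$-ring vanishes. So the $E_2$-structure on $K(\mathsf C)^\wedge_5$ does not extend to an $E_3$-structure. ◇

The next result lets us pass from an arbitrary category to a rational one. Write $\mathsf C_{\mathbb Q}=\mathsf C\otimes\mathsf{Perf}(\mathbb Q)$.

**Corollary 2.7.** *Suppose $\mathsf C$ is a monoidal stable category. The product of any two spherical classes annihilates the kernel and the cokernel of*
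$$K_*(\mathsf C)\otimes\mathbb Q\longrightarrow K_*(\mathsf C_{\mathbb Q})\otimes\mathbb Q.$$

*Proof.* Let $\mathsf N$ be the tensor product of $\mathsf C$ with the category of finite torsion spectra. It is generated by the objects $X\otimes\mathbb S/m$, so its mapping spectra are rationally trivial. Localization [BGT13] gives a cofiber sequence of left $K(\mathsf C)$-modules
$$\mathbb K(\mathsf N)\longrightarrow\mathbb K(\mathsf C)\longrightarrow\mathbb K(\mathsf C_{\mathbb Q}).$$
A spherical class $\langle v\rangle$ of degree $k\ge2$ acts on $K(\mathsf N)$ through the reduced class of
$$S^k\xrightarrow{\ v\ }\mathsf C^\simeq\longrightarrow\operatorname{Map}(\mathsf N,\mathsf N)\longrightarrow\operatorname{Map}(K\mathsf N,K\mathsf N).$$
The analogous composite for $K^\flat$ factors through a $1$-type, so it is null. By Proposition 2.4, $\langle v\rangle$ annihilates $\mathbb K_i(\mathsf N)\otimes\mathbb Q$ for $i\ge0$. It also carries $\mathbb K_{-1}(\mathsf N)$ into positive degree. So a product of two spherical classes annihilates $\mathbb K_i(\mathsf N)\otimes\mathbb Q$ for $i\ge-1$. Now use the long exact sequence. □

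## 3. The Adams Operation and the Browder Bracket

In this section $3\le n<\infty$, and $\mathsf D$ is an $E_n$-monoidal stable category in which $2$ acts invertibly on each object.

For each $\infty$-category $\mathsf A$, the homotopy category of $\mathsf{Fun}(\mathsf A,\mathsf D)$ is idempotent complete and $\mathbb Z[1/2]$-linear. It is symmetric monoidal because $n\ge3$. So the functor $Z\mapsto Z\otimes Z$ splits as $P^+\oplus P^-$, with the symmetry $\sigma$ acting as $\pm1$ on $P^\pm$. Both summands are polynomial and preserve zero objects.

**Definition 3.1.** The *Adams operation* is the based map
$$\psi=P^+_*-P^-_*:\mathcal K(\mathsf D)\longrightarrow\mathcal K(\mathsf D).$$
We use the same symbol for the induced map on homotopy groups. ◇

**Theorem 3.2.** *The map $\psi$ is a graded ring endomorphism of $K_*(\mathsf D)$, and*
$$[\psi x,\psi y]=2\,\psi[x,y]\qquad\text{for }x,y\in K_0(\mathsf D).$$

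*Proof.* *Ring structure.* Let $X,Y:\mathsf D\times\mathsf D\to\mathsf D$ be the projections. In the symmetric monoidal homotopy category of $\mathsf{Fun}(\mathsf D\times\mathsf D,\mathsf D)$ there are the usual isomorphisms
$$P^\pm(X\oplus Y)\cong P^\pm X\oplus P^\pm Y\oplus(X\otimes Y),$$
$$P^\pm(X\otimes Y)\cong(P^+X\otimes P^\pm Y)\oplus(P^-X\otimes P^\mp Y).$$
By Lemma 1.6, they give homotopies $\psi(a+b)\simeq\psi a+\psi b$ and $\psi(ab)\simeq\psi a\cdot\psi b$ of maps $\mathcal K(\mathsf D)^2\to\mathcal K(\mathsf D)$. A based map from $S^i\wedge S^j$ to an infinite loop space is determined by its restriction to $S^i\times S^j$. So $\psi$ is additive and multiplicative on homotopy groups. It preserves $1$ because $\sigma$ is the identity on $\mathbb 1\otimes\mathbb 1$.

*Spherical classes.* Suppose $g\in\pi_j\operatorname{End}(V)$ commutes with an involution $s$ of $V$. Let $g^\pm$ be its restrictions to the two eigenobjects. Then $sg=g^+\oplus(-g^-)$, so
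$$\langle g^+\rangle-\langle g^-\rangle=\langle sg\rangle.\tag{3.3}$$
The tensor square sends the sphere corresponding to $h\in\pi_j\operatorname{End}(V)$ to the sphere corresponding to $h\otimes1+1\otimes h$. Since $\psi$ is an H-map, we may compute it at any base point. Hence
$$\psi\langle h\rangle=\langle\sigma(h\otimes1+1\otimes h)\rangle.\tag{3.4}$$

*Brackets.* Now let $X,Y$ be objects representing $x,y$. The space $E_n(4)$ is $(n-2)$-connected. The group $\pi_{n-1}E_n(4)$ has a basis $t_{ab}$ for $1\le a<b\le4$. The coefficient of $t_{ab}$ in a sphere of configurations is the degree of the map that records the direction from point $a$ to point $b$.

The fourfold products of $(X,X,Y,Y)$ define a homomorphism
$$\pi_{n-1}E_n(4)\longrightarrow\pi_{n-2}\operatorname{End}(X\otimes X\otimes Y\otimes Y),$$
and we keep the names $t_{ab}$ for the images. By equivariance of the operad action, conjugation by the symmetries $\sigma_X$ and $\sigma_Y$ interchanges the indices $1,2$ and $3,4$, respectively. Therefore the four classes
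$$\langle\sigma_X\sigma_Y\,t_{ab}\rangle\qquad\text{for }a\in\{1,2\}\text{ and }b\in\{3,4\}$$
are equal. Call their common value $\beta$.

Computing degrees gives $t_{X\otimes X,Y\otimes Y}=t_{13}+t_{14}+t_{23}+t_{24}$. By naturality, this element restricts to $t_{P^\epsilon X,P^\delta Y}$ on each summand $P^\epsilon X\otimes P^\delta Y$. Example 1.4, bilinearity, and (3.3) yield
$$[\psi x,\psi y]=\langle\sigma_X\sigma_Y(t_{13}+t_{14}+t_{23}+t_{24})\rangle=4\beta.$$

Under the shuffle $(X\otimes Y)^{\otimes2}\cong X\otimes X\otimes Y\otimes Y$, the symmetry becomes $\sigma_X\sigma_Y$. The element $t_{X,Y}\otimes1+1\otimes t_{X,Y}$ becomes $t_{13}+t_{24}$. So (3.4) gives $\psi[x,y]=2\beta$. □

## 4. A Rational Ring That Is Not Realizable

Fix $3\le n<\infty$. We construct an $n$-Poisson algebra with two properties. It has no endomorphism like $\psi$, and it is insensitive to the errors allowed by Corollary 2.7.

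**Definition 4.1.** Let $\Lambda$ be the exterior $\mathbb Q$-algebra on generators $e_1,e_2,\ldots$ of degree $1$. For a finite set $S$ of indices, let $e_S$ be the product of the $e_i$ with $i\in S$, in increasing order. Set
$$A=\Lambda\otimes_{\mathbb Q}\mathbb Q_2,$$
where $\mathbb Q_2$ is the field of $2$-adic numbers with its topology forgotten.

Choose a transcendence basis of $\mathbb Q_2$ over $\mathbb Q$. In it choose pairwise distinct elements $x_S,y_S$, indexed by the sets $S$ of size $n-1$. The partial derivatives with respect to the basis extend uniquely to $\mathbb Q_2$, and each element has only finitely many nonzero partial derivatives. For $a,b\in\mathbb Q_2$, define
$$[a,b]=\sum_{|S|=n-1}e_S\left(\frac{\partial a}{\partial x_S}\frac{\partial b}{\partial y_S}+(-1)^n\frac{\partial a}{\partial y_S}\frac{\partial b}{\partial x_S}\right).$$
Extend this $\Lambda$-bilinearly to $A$, with Koszul signs. In particular, $[x_S,y_S]=e_S$. ◇

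**Lemma 4.2.** *There is a connective rational $E_n$-ring $R_n$ with $\pi_*R_n\cong A$, compatibly with products and brackets.*

*Proof.* The bracket has degree $n-1$, has symmetry $(-1)^n$, and is a derivation in each variable. Its Jacobiator is therefore $\Lambda$-trilinear and a derivation in each variable. It vanishes on triples from the transcendence basis, because the inner brackets lie in $\Lambda$. So it vanishes identically, and $A$ is a unital $n$-Poisson algebra.

The unital operads $C_*(E_n;\mathbb Q)$ and $H_*(E_n;\mathbb Q)$ are quasi-isomorphic [FW20, Theorem B′]. Transport $A$, with zero differential, along this equivalence. □

**Lemma 4.3.** *No graded ring endomorphism $\phi$ of $A$ satisfies $[\phi a,\phi b]=2\phi[a,b]$ for all $a,b\in A_0$.*

*Proof.* An element $a\in\mathbb Q_2$ lies in $\mathbb Z_2$ if and only if $1+2a^3$ is a cube. Indeed, all units of $\mathbb Z_2$ are cubes, while for $a\notin\mathbb Z_2$ the valuation of $1+2a^3$ is $1$ modulo $3$. So $\phi$ preserves each $2^m\mathbb Z_2$. It is therefore continuous on $\mathbb Q_2$, and hence it is the identity there.

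Taking $a=x_S$ and $b=y_S$ gives $\phi(e_S)=\frac12e_S$ whenever $|S|=n-1$. For $i\in S$, applying $\phi$ to $e_ie_S=0$ shows that $\phi(e_i)$ lies in the span of the $e_s$ with $s\in S$. Varying $S$ gives $\phi(e_i)=\lambda_ie_i$ with $\lambda_i\in\mathbb Q_2$.

The product of any $n-1$ of the $\lambda_i$ is $\frac12$. So they have a common value $\lambda$, and $\lambda^{n-1}=\frac12$. Taking valuations, this is impossible because $n-1\ge2$. □

Let $N=2(n-1)$, and let $J\subset A$ be the ideal of elements of degree at least $N$. It is generated by the central elements $e_S$ with $|S|=N$.

**Lemma 4.4.** *No nonzero element of $A$ is annihilated by $J$. Each left $A$-linear map $\rho:J\to A$ of degree $d\ge0$ is right multiplication by a unique element of $A_d$.*

*Proof.* An element of $A$ involves only finitely many $e_i$. This proves the first assertion and the uniqueness.

For $|S|=N$, the element $\rho(e_S)$ is annihilated by each $e_s$ with $s\in S$. So it is a finite sum
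$$\rho(e_S)=e_S\sum_{U\cap S=\varnothing,\ |U|=d}c_{S,U}\,e_U\qquad\text{with }c_{S,U}\in\mathbb Q_2.$$
If $S,S',U$ are pairwise disjoint, then $e_{S'}\rho(e_S)=e_S\rho(e_{S'})$ implies $c_{S,U}=c_{S',U}$. Any two sets $S$ disjoint from $U$ can be compared with a third. So $c_U=c_{S,U}$ is independent of $S$.

Fix $d+1$ pairwise disjoint sets of size $N$. Each $U$ misses one of them, so only finitely many $c_U$ are nonzero. Then $\rho$ is right multiplication by $\sum_Uc_Ue_U$. □

**Theorem 4.5.** *For $3\le n<\infty$, there is no $E_n$-monoidal stable category $\mathsf C$ such that $R_n$ is a retract of $K(\mathsf C)$ or of $\mathbb K(\mathsf C)$ as an $E_n$-ring.*

*Proof.* Taking connective covers reduces the second case to the first. Suppose $R_n$ is a retract of $K(\mathsf C)$. Put $B=K_*(\mathsf C)\otimes\mathbb Q$ and $B'=K_*(\mathsf C_{\mathbb Q})\otimes\mathbb Q$. There are maps of $n$-Poisson algebras
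$$i:A\to B,\qquad r:B\to A,\qquad\ell:B\to B',\qquad\text{with }ri=1.$$

For $|S|=n-1$, the element $i(e_S)=[ix_S,iy_S]$ is spherical by Example 1.4. The ideal $J$ is generated by products of two such $e_S$. By Corollary 2.7, $i(J)$ annihilates the kernel and the cokernel of $\ell$.

Thus $J$ annihilates $r(\ker\ell)$, and Lemma 4.4 shows that $r$ factors through $\bar B=\ell(B)$. Identifying $A$ with its image, we have subalgebras $A\subseteq\bar B\subseteq B'$ with $JB'\subseteq\bar B$, and a Poisson retraction $r:\bar B\to A$.

*Extending the retraction.* For homogeneous $z\in B'$, Lemma 4.4 gives a unique $r'(z)\in A$ with
$$a\,r'(z)=r(az)\qquad\text{for all }a\in J.$$
The map $r'$ is additive and extends $r$. For central generators $a,a'$ of $J$,
$$aa'\,r'(zz')=r(az\cdot a'z')=aa'\,r'(z)\,r'(z').$$
So $r'$ is a ring map by Lemma 4.4.

*Preservation of brackets.* Set $\Delta(z,w)=r'[z,w]-[r'z,r'w]$. This is a derivation along $r'$ in each variable, and it vanishes on $\bar B\times\bar B$. For $z\in B'$, $w\in\bar B$, and $a\in J$, we get
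$$0=\Delta(az,w)=\pm a\,\Delta(z,w).$$
So $\Delta$ vanishes on $B'\times\bar B$. Repeating the argument in the second variable gives $\Delta=0$.

*Conclusion.* Theorem 3.2 applies to $\mathsf C_{\mathbb Q}$ and gives an endomorphism $\psi$ of $B'$. The ring endomorphism $\phi=r'\psi|_A$ of $A$ satisfies $[\phi a,\phi b]=2\phi[a,b]$ on $A_0$. This contradicts Lemma 4.3. □

Let $\mathcal U:\mathsf{Cat}^{\mathsf{perf}}\to\mathsf{Mot}$ be the universal finitary localizing invariant. It is a symmetric monoidal Dwyer–Kan localization [RSW25], and in particular it is essentially surjective.

**Corollary 4.6.** *For $3\le n<\infty$, the functor $\mathsf{Alg}_{E_n}(\mathsf{Cat}^{\mathsf{perf}})\to\mathsf{Alg}_{E_n}(\mathsf{Mot})$ induced by $\mathcal U$ is not essentially surjective.*

*Proof.* The unit $\mathbb 1\in\mathsf{Mot}$ is compact and corepresents $\mathbb K$ multiplicatively [BGT13, BGT14]. If $\mathcal U(\mathsf C)\simeq R_n\otimes\mathbb 1$ as $E_n$-algebras, then $\mathbb K(\mathsf C)\simeq R_n\otimes\mathbb K(\mathbb S)$ as $E_n$-rings. The trace $\mathbb K(\mathbb S)\to\mathrm{THH}(\mathbb S)=\mathbb S$ is an $E_\infty$-map [BGT14]. So $R_n$ is a retract of $\mathbb K(\mathsf C)$, contrary to Theorem 4.5. □

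## 5. A Divisibility Law for Spherical Classes

In this section $\mathsf C$ is an $E_4$-monoidal stable category, $p$ is an odd prime, and $\mathcal K=\mathcal K(\mathsf C)$. Fix a spherical class $w\in K_{j+1}(\mathsf C)$. Represent it by an object $W$ and a based map $f:S^j\to(\operatorname{End}(W),0)$.

**Motivation 5.1.** Since $p$ is not invertible, we cannot split $Z^{\otimes p}$ and define an Adams operation $\psi^p$ as in Section 3. Instead, we multiply the cyclic permutation by $f$. This gives an operation that behaves like $w\cdot\psi^p$. We show that it is divisible by $p$ on spherical classes. On low-degree classes from the sphere spectrum, it is multiplication by $w$. ◇

Write $\mathcal LX$ for the free loop space of $X$. A point of $\mathcal L\mathsf C^\simeq$ is an object with an automorphism. Let $\partial:\mathcal L\mathcal K\to\Omega\mathcal K$ be the map that translates a loop to the zero element.

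Let $\mathsf P$ be the stable category of polynomial functors $\mathsf C\to\mathsf C$. The $p$-fold products of an object with itself define a map $E_4(p)/C_p\to\mathsf P^\simeq$. A loop that generates $\pi_1(E_4(p)/C_p)=C_p$ gives a point $(P,\sigma)\in\mathcal L\mathsf P^\simeq$. Here $P(Z)=Z^{\otimes p}$, and $\sigma$ is a cyclic permutation.

**Definition 5.2.** Define maps $\Phi:\mathcal L\mathsf C^\simeq\to\Omega^{j+1}\mathcal K$ and $\Phi:\mathcal L\mathsf P^\simeq\times\mathcal K\to\Omega^{j+1}\mathcal K$ by
$$\Phi(V,u)(s)=\partial\big(V\otimes W,\ 1+u\otimes f(s)\big),$$
$$\Phi(F,u;z)(s)=\partial\big((F\otimes W,\ 1+u\otimes f(s))_*z\big),$$
for $s\in S^j$. The second formula uses Theorem 1.5. At the base point of $S^j$ both loops are constant. Set
$$\Psi=\Phi(P,\sigma;-):\mathcal K\longrightarrow\Omega^{j+1}\mathcal K.$$
For $d\ge1$ it induces a homomorphism $\Psi_*:K_d(\mathsf C)\to K_{d+j+1}(\mathsf C)$. ◇

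**Explanation 5.3.** The following homotopies hold in families. The first two come from Theorem 1.5, and the third comes directly from the formula.

1. $\Phi(F,u;[Z])\simeq\Phi(FZ,u_Z)$ for objects $Z$.
2. $\Phi(FG,uG;z)\simeq\Phi(F,u;G_*z)$ for exact functors $G$.
3. $\Phi$ takes direct sums in $\mathcal L\mathsf C^\simeq$ to sums, and $\Phi(V,1)\simeq[V]\cdot w$ up to sign.

We do not claim that $\Psi$ is an infinite loop map. However, its target is an infinite loop space. So $\Phi$ has an adjoint map of spectra
$$\Sigma^\infty_+\mathcal L\mathsf P^\simeq\otimes\Sigma^\infty_+\mathcal K\longrightarrow\Sigma^{-j-1}K(\mathsf C),$$
and $\Psi_*$ can be computed on reduced classes. ◇

**Proposition 5.4.** *For $v:S^k\to\mathsf C^\simeq$ with $k\ge3$ and $z\in K_r(\mathsf C)$ with $r\ge0$, the class $\Psi_*(\langle v\rangle z)$ is divisible by $p$.*

*Proof.* Define $\delta:S^k\to\mathcal L\mathsf P^\simeq$ by sending $s$ to $(P,\sigma)$ precomposed with $v(s)\otimes-$. The first three steps show that the reduced class $\bar\delta$ is divisible by $p$.

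*Step 1: A factorization of $\delta$.* Let a generator $\tau\in C_p$ act on $(S^k)^p$ by $(s_1,\ldots,s_p)\mapsto(s_2,\ldots,s_p,s_1)$, and on $E_4(p)$ by the same relabeling. Put $B=(E_4(p)\times(S^k)^p)/C_p$. There is a map $B\to\mathsf P^\simeq$ that sends $(o,s_1,\ldots,s_p)$ to the functor
$$Z\longmapsto o\big(v(s_1)\otimes Z,\ldots,v(s_p)\otimes Z\big).$$
Let $\mathbb T=\mathbb R/p\mathbb Z$, and define
$$\Xi=\operatorname{Map}(\mathbb T,S^k),\qquad\Gamma=\{\gamma:\mathbb T\to E_4(p)\mid\gamma(t+1)=\tau\gamma(t)\}.$$
The circle $\mathbb T$ acts on both spaces by translation. There is a fiber sequence $\Omega E_4(p)\to\Gamma\to E_4(p)$, and $E_4(p)$ is $2$-connected. So $\Gamma$ is simply connected. Define $q:\Gamma\times\Xi\to\mathcal LB$ by
$$q(\gamma,\xi)(t)=\big(\gamma(t),\xi(t),\xi(t+1),\ldots,\xi(t+p-1)\big)\qquad\text{for }t\in\mathbb R/\mathbb Z.$$
This map is invariant under the diagonal action of $\mathbb Z/p\subset\mathbb T$.

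Let $\gamma_0\in\Gamma$ represent the loop that defines $(P,\sigma)$, and let $c:S^k\to\Xi$ be the inclusion of the constant loops. Then $\delta$ factors through $q(\gamma_0,c(-))$. So it suffices to show that $q(\gamma_0,-)_*\bar c$ is divisible by $p$.

*Step 2: Constant loops are stably swept out by rotation.* Let $g:S^{k-1}\to\Xi$ be adjoint to a homeomorphism $\mathbb T\wedge S^{k-1}\cong S^k$. Define $G:\mathbb T\times S^{k-1}\to\Xi$ by $G(t,u)=t\cdot g(u)$. Let $\bar G\in\pi_k\Sigma^\infty_+\Xi$ be the image of the product of the reduced classes of $\mathbb T$ and $S^{k-1}$.

Evaluation at $0$ is a retraction $\Xi\to S^k$ of $c$, and its composite with $G$ is the collapse map. With suitable orientations, $\bar c-\bar G$ therefore lies in the summand $\pi_k\Sigma^\infty(\Xi/S^k)$.

Since $2k-2>k$, the Serre spectral sequence of $\Omega S^k\to\Xi\to S^k$ shows that the reduced homology of $\Xi/S^k$ in degrees at most $k$ is a single $\mathbb Z$ in degree $k-1$. So $\pi_k\Sigma^\infty(\Xi/S^k)$ has order at most $2$. In particular, $\bar c-\bar G$ is divisible by $p$.

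*Step 3: Rotation is divisible by $p$.* The loop $t\mapsto t\cdot\gamma_0$ is null in $\Gamma$. So $q(\gamma_0,G(-))$ is homotopic to
$$(t,u)\longmapsto q\big(t\cdot\gamma_0,\ t\cdot g(u)\big).$$
By the invariance of $q$, this map factors through $\mathbb T\times S^{k-1}\to(\mathbb R/\mathbb Z)\times S^{k-1}$, which has degree $p$ on the circle. Hence $q(\gamma_0,-)_*\bar G$ is divisible by $p$. With Steps 1 and 2, this shows that $\bar\delta$ is divisible by $p$.

*Step 4: Evaluation on $z$.* By Explanation 5.3 (2), $\Phi(\delta(s);a)\simeq\Psi([v(s)]\cdot a)$ for $a\in\mathcal K$.

Suppose $r\ge1$, and represent $z$ by a based map $S^r\to\mathcal K$. The map $(s,u)\mapsto[v(s)]\cdot z(u)$ factors through $S^k_+\wedge S^r\simeq S^r\vee S^{k+r}$. In this space the product of the two reduced classes is represented by an actual map from $S^{k+r}$. Its composite to $\mathcal K$ represents $\langle v\rangle z$. Therefore $\Psi_*(\langle v\rangle z)$ is the image of $\bar\delta\otimes\bar z$ under the map of spectra in Explanation 5.3. So it is divisible by $p$.

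Suppose $r=0$, and write $z=[Z]$. Replace $v$ by $v\otimes Z$, and add a constant object so that it lands in the zero component of $\mathcal K$. Then the class in question is $\Psi_*\langle v\rangle$, which is the image of $\bar\delta$ tensored with the class of the point $1\in\mathcal K$. □

To compute $\Psi$ on classes from the sphere spectrum, we need a vanishing result for free orbits.

**Lemma 5.5.** *Let $M$ be a connected CW complex of dimension less than $(p-1)j$. Let $O\to M$ be a finite covering with a fiberwise permutation $\tau$ whose orbits all have $p$ elements. Suppose given a family of objects $V_a$ and equivalences $u_a:V_a\to V_{\tau a}$ over $O$. Then the map*
$$M\longrightarrow\Omega^{j+1}\mathcal K,\qquad m\longmapsto\Phi\Big(\bigoplus_{a\in O_m}V_a,\ \sum_au_a\Big)$$
*is null.*

*Proof.* Let $X\to M$ be the bundle with fiber $(S^j)^{O_m}$. Define $\theta:X\to\Omega\mathcal K$ by
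$$\theta\big(m,(s_a)\big)=\partial\Big(\bigoplus_aV_a\otimes W,\ 1+\sum_au_a\otimes f(s_a)\Big).$$
The map in the statement is adjoint to the composite
$$\Sigma^j\Sigma^\infty_+M\longrightarrow\Sigma^\infty_+(M\times S^j)\xrightarrow{\ \mathrm{diagonal}\ }\Sigma^\infty_+X\xrightarrow{\ \theta\ }\Sigma^{-1}K(\mathsf C).$$

The splitting $\Sigma^\infty_+S^j\simeq\mathbb S\oplus\Sigma^j\mathbb S$ decomposes the suspension spectrum of each fiber of $X$ as a sum over the subsets $I\subseteq O_m$. This is natural in the finite set $O_m$. So $\Sigma^\infty_+X\simeq\bigoplus_iX_i$, where $X_i$ collects the subsets of size $i$.

The spectrum $X_i$ has no homotopy below degree $ij$. The source of the composite has cells only in dimensions less than $pj$. So its components in $X_i$ are null for $i\ge p$. It remains to show that $\theta$ vanishes on $X_i$ for $i<p$.

The inclusion of $X_i$ factors through $\Sigma^\infty_+\widetilde X_i$. Here $\widetilde X_i$ is the space of triples $(m,I,(s_a))$ with $|I|=i$ and with $s_a$ the base point for $a\notin I$. Since $i<p$, each $a\in O_m$ has a least integer $\nu(a)\ge0$ with $\tau^{\nu(a)}a\notin I$. For $a\in I$ we have $\nu(\tau a)=\nu(a)-1$.

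Over $\widetilde X_i$, the automorphism $1+\sum_{a\in I}u_a\otimes f(s_a)$ is therefore block triangular for the decomposition by $\nu$, with identity diagonal blocks. It lifts to a family of automorphisms of filtered objects that is the identity on the graded pieces. By the additivity theorem [Wal85], the resulting family of loops in $\mathcal K$ is homotopic to a family of constant loops. So $\theta$ is null on $\widetilde X_i$. □

We use the same symbol for an element of $\pi_*\mathbb S$ and its image under the unit map.

**Proposition 5.6.** *For $\alpha\in\pi_d\mathbb S$ with $0<d<(p-1)j$, we have $\Psi_*(\alpha)=\pm\alpha w$.*

*Proof.* Regard $B\Sigma_m$ as the space of sets $T$ with $m$ elements. By the Barratt–Priddy–Quillen theorem [BP72], the maps $B\Sigma_m\to Q_0S^0$ given by $T\mapsto[T]-m$ induce a stable equivalence in the colimit. So the reduced class of $\alpha:S^d\to Q_0S^0$ lifts to a class $\zeta\in\pi_d\Sigma^\infty_+M$, where $M$ is the $d$-skeleton of some $B\Sigma_m$. The class $\zeta$ maps to zero under the collapse $M\to*$.

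The composite $M\to Q_0S^0\to\mathcal K$ is represented by the family of objects
$$V_T=\mathbb 1^{\oplus T}\oplus(\Sigma\mathbb 1)^{\oplus m}.$$
By Explanation 5.3 (1), $\Psi_*(\alpha)$ is the value on $\zeta$ of the map $T\mapsto\Phi(V_T^{\otimes p},\sigma)$.

The unit functor $\mathsf{Sp}^\omega\to\mathsf C$ is $E_4$-monoidal, so we may compute $(V_T^{\otimes p},\sigma)$ in finite spectra. It is a sum indexed by the $p$-tuples in $T\sqcup\{1,\ldots,m\}$, and $\sigma$ permutes the tuples cyclically. We split it into three parts and apply Explanation 5.3 (3).

- The constant tuples in $T$ give $(\mathbb 1^{\oplus T},1)$. This part contributes $T\mapsto\pm[T]\cdot w$, whose value on $\zeta$ is $\pm\alpha w$.
- The constant tuples in $\{1,\ldots,m\}$ give a constant family, which contributes zero on $\zeta$.
- The nonconstant tuples lie in orbits of size $p$. They contribute zero by Lemma 5.5.

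Adding the three contributions proves the proposition. □

Let $\alpha_1\in\pi_{2p-3}\mathbb S$ be a generator of the $p$-primary summand $\mathbb Z/p$.

**Theorem 5.7.** *Suppose $\mathsf C$ is an $E_4$-monoidal stable category and $p$ is an odd prime. Let $\mathfrak s\subseteq K_*(\mathsf C)$ be the ideal generated by the spherical classes of degree at least $3$. If $\alpha_1\in\mathfrak s$, then*
$$\alpha_1\cdot\mathfrak s\subseteq p\,K_*(\mathsf C).$$

*Proof.* Let $w$ be a spherical class of degree $j+1\ge3$, and form its operation $\Psi$. Since $2p-3<(p-1)j$, Proposition 5.6 gives $\Psi_*(\alpha_1)=\pm\alpha_1w$. By assumption, $\alpha_1$ is a sum of classes $\langle v\rangle z$ as in Proposition 5.4. Since $\Psi_*$ is additive, $\Psi_*(\alpha_1)$ is divisible by $p$. □

## 6. A Finitely Presented Ring That Is Not Realizable

Fix $4\le n<\infty$ and a prime $p$ with $2p>n+2$. Put $d=2p-3$ and $r=2p-2-n\ge1$.

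**Definition 6.1.** Start with the free $E_n$-ring on classes $x,y,x',y'$ of degree $0$ and a class $z$ of degree $r$. Define $R_{n,p}$ by attaching one $E_n$-cell along the element
$$[x,y]\,z-\alpha_1$$
of degree $d$. This $E_n$-ring is connective, with $\pi_0R_{n,p}=\mathbb Z[x,y,x',y']$. ◇

**Lemma 6.2.** *The element $\alpha_1[x',y']\in\pi_*R_{n,p}$ is not divisible by $p$.*

*Proof.* Let $F$ be the free $E_n$-ring on $x,y,z$. It splits by weight in the three generators, and $\pi_0F=\mathbb Z[x,y]$. The weight $(0,0,0)$ summand is $\mathbb S$, and the weight $(1,1,1)$ summand is $\Sigma^r\Sigma^\infty_+E_n(3)$. Define a homomorphism $\lambda:\pi_dF\to\mathbb Z/p$ as follows.

- In weight $(0,0,0)$, it is the projection with $\lambda(\alpha_1)=1$.
- In weight $(1,1,1)$, it is the composite
$$\pi_{n-1}\Sigma^\infty_+E_n(3)\to H_{n-1}E_n(3)\to H_{n-1}E_n(2)\cong\mathbb Z\to\mathbb Z/p,$$
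where the second map forgets the cube labeled $z$. Choose the sign so that $\lambda([x,y]z)=1$.
- In all other weights, it is zero.

A multiple of $x$ in weight $(1,1,1)$ comes from configurations in which the cube labeled $x$ lies on one side of a fixed hyperplane and the other two cubes lie on the other side. The map to $E_n(2)$ is null on such configurations. The same holds for multiples of $y$. So $\lambda$ is $\pi_0F$-linear, with $x$ and $y$ acting as zero on $\mathbb Z/p$.

The map $\tau_{\le d}F\to\tau_{\le d-1}F$ is a square-zero extension of $E_n$-rings by $\Sigma^d\pi_dF$ [Lur17, Corollary 7.4.1.28]. For $n\ge2$, the discrete $E_n$-modules over a connective $E_n$-ring are the modules over its $\pi_0$. So we may compose the classifying derivation with $\lambda$. This gives an $E_n$-map $F\to U$ that induces $\lambda$ on $\pi_d$. In particular,
$$\pi_dU\cong\mathbb Z/p\quad\text{is generated by}\quad\alpha_1=[x,y]z.$$

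Let $F'$ be the free $E_n$-ring on $x',y'$. The defining relation of $R_{n,p}$ holds in $U$, so there is an $E_n$-map $R_{n,p}\to U\otimes F'$ that preserves the five generators. The class $[x',y']$ splits off a summand $\Sigma^{n-1}\mathbb S$ of $F'$. The resulting map of spectra $U\otimes F'\to\Sigma^{n-1}U$ sends $\alpha_1[x',y']$ to a generator of $\pi_dU$, which is not divisible by $p$. □

**Theorem 6.3.** *Suppose $\mathsf C$ is an $E_n$-monoidal stable category. No $E_n$-map from $R_{n,p}$ to $K(\mathsf C)$ or to $\mathbb K(\mathsf C)$ is injective on $\pi_*(-)\otimes\mathbb Z/p$. In particular, no such map is split injective on homotopy groups.*

*Proof.* Since $R_{n,p}$ is connective, it suffices to consider a map to $K(\mathsf C)$. By Example 1.4, the images of $[x,y]$ and $[x',y']$ are spherical of degree $n-1\ge3$. The defining relation shows that $\alpha_1\in\mathfrak s$. By Theorem 5.7, the image of $\alpha_1[x',y']$ is divisible by $p$. By Lemma 6.2, the element itself is not. □

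## 7. Notes

**7.1** (Permutative and Stable Categories). The $E_n$-monoidal categories of [JY21] are ordinary categories whose exchange and factorization morphisms need not be invertible. Their $K$-theory turns every morphism into a path. The $K$-theory of a stable category does this only for equivalences. Our obstructions use the fact that a bracket is then represented by an *additive* datum, the endomorphism $t_{X,Y}$. So they do not apply to the permutative setting.

**7.2** (Derivator $K$-Theory). The functor $K^\flat$ replaces each space of diagrams in the iterated $S_\bullet$-construction by its fundamental groupoid. This is the idea of derivator $K$-theory, due to Maltsiniotis and Garkusha; see [Mal07, MR17]. Proposition 2.4 is in the tradition of the nil-invariance theorems with coefficients in [Wei81, LT19]. What Section 2 needs beyond these is the lax monoidal factorization through $\mathcal Q$.

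**7.3** (Power Operations). Defining Adams operations from permutations of tensor powers goes back to Atiyah [Ati66]. The extension to higher $K$-groups used here depends on [BGMN21]. Tensor powers of localizing motives are studied by Hilman and Ramzi [HR26]. The closest earlier work to Section 3 is by Chedalavada and Riedel [CR26], who compute power operations on additive $E_k$-monoidal categories for $k\ge3$. The formula for $t_{X\otimes X,Y\otimes Y}$ is the usual cabling rule for an infinitesimal braiding. The contribution of Section 3 is the resulting identity between $\psi$ and the Browder bracket.

**7.4** (Cyclic Powers). Spherical classes for $\mathsf C=\mathsf{Sp}^\omega$ are studied by Bökstedt and Waldhausen [BW87]. Proposition 5.4 is modeled on the relation $dF=pFd$ in the de Rham–Witt complex. The division into fixed points and free orbits in Proposition 5.6 is the combinatorial proof of Fermat's little theorem, carried out in families.

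## Appendix A. Open Questions

**Question A.1** (The Braided Case). Is every $E_2$-ring the $K$-theory of an $E_2$-monoidal stable category? Both of our obstructions use the simple connectivity of configuration spaces, which fails in the plane. ◇

**Question A.2** (Finite Presentations for $n=3$). Is there a finitely presented connective $E_3$-ring that is not realizable? For $n=3$, brackets give $j=1$, and $\alpha_1$ lies outside the range of Proposition 5.6. ◇

**Question A.3** (The Brown–Peterson Spectrum). Is $BP$ the $K$-theory of an $E_4$-monoidal stable category? This is the stable form of [JY21, Question III.A.4.2]. Our obstructions vanish for $BP$, since its homotopy is concentrated in even degrees. ◇
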